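\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{A Leave-One-Out Proof of the Trace Form of the Expected Optimism in Misspecified Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giessing and He (2019) approximate the expected optimism of a misspecified quantile regression by a Takeuchi-type trace. We derive this approximation from convexity, linear programming duality and exchangeability, without empirical process theory. The original statement is false without a further condition, as two examples show. Under the original assumptions we prove an inequality with the original error rate plus a term that involves only the tail of the prediction error. When this tail is small we recover the stated rate, and we can also remove its logarithmic factors.

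\medskip\noindent
\emph{Keywords:} Quantile Regression, Expected Optimism, Bahadur Representation, Leave-One-Out. \emph{JEL:} C14, C52, C53.
\end{abstract}

\section{Introduction}

A model fitted by minimizing a loss tends to look better on its own sample than on new data. The mean difference is the expected optimism (Efron, 1983), and for smooth likelihoods it is approximately a trace (Takeuchi, 1976). Giessing and He (2019), henceforth GH, extend this formula to misspecified quantile regression models of growing dimension. We take their Theorem 2, the trace form, as their main result, since their risk estimators are built on it. Their proof rests on an almost sure uniform bound for the score process and on a strong Bahadur representation, both deferred to a supplement. Bahadur representations in growing dimension are usually obtained from maximal inequalities (e.g.\ He and Shao, 2000; Chao et al., 2017; Belloni et al., 2019).

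In this paper we give a short proof that needs none of these tools. We compare the minimum of the sample criterion with the value predicted by the linear approximation of the estimator. Adding one observation and looking at the sign of its dual variable bounds this gap from below. Replacing one observation in a ridge-penalized problem bounds it from above. The two bounds yield a mean-square Bahadur representation, and the trace form then follows from the Cauchy--Schwarz inequality.

We do not prove Theorem 2 of GH exactly as stated, because that statement is false. Their proof uses, inside expectations, bounds on the estimator that hold only almost surely for large $n$. The exceptional event can make the expected optimism infinite, even with Gaussian errors and a bounded predictor. We keep their estimator, their assumptions and their rate, and we account for the exceptional event by one explicit tail term. That term is negligible under a tail condition, which we verify for a class of designs that includes the Gaussian ones.

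Several ingredients are borrowed. The link between the sign of a dual variable and a leave-one-out residual is due to Gibbs, Cherian and Cand\`es (2025), who use it to correct coverage. The dual variables are, up to a shift, the regression rank scores of Gutenbrunner and Jure\v{c}kov\'a (1992). The replace-one argument is that of Bousquet and Elisseeff (2002) and Shalev-Shwartz et al.\ (2010). Monotonicity of an expected sample minimum appears in Mak, Morton and Wood (1999), and comparing a convex criterion with its quadratic approximation follows Pollard (1991). We prove each of these facts in the form we need. What appears to be new is the use of the sign relation to transfer curvature from the population criterion to the sample criterion.

Section~\ref{sec:frame} sets out the framework and Section~\ref{sec:main} states the results. Section~\ref{sec:tail} contains the counterexamples and conditions under which the tail term is negligible. Section~\ref{sec:concl} concludes. The theorems and the proposition are proved in Appendix~\ref{app}.

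\section{Misspecified quantile regression and its expected optimism}\label{sec:frame}

\subsection{Notation and framework}

We observe $(Y_i,X_i)$, $i=1,\dots,n$, and write $(Y_0,X_0)$ for a future observation. A map $Z$ turns the covariates into $d$ predictors. A model $S\subseteq\{1,\dots,d\}$ selects the subvector $Z_i=Z_S(X_i)$. The collection $M$ of candidate models has at least two members, each of size at most $m$. We write $|v|$ for the Euclidean norm of a vector and $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

Fix $\tau\in(0,1)$, and let $\varphi(x)=\tau-1\{x<0\}$ and $\rho(x)=x\varphi(x)$. Let $\theta$ minimize
\[
L(\beta)=\E[\rho(Y_0-Z_0'\beta)-\rho(Y_0)],
\]
and let $\hat\theta$ be any measurable minimizer of its sample version $L_n$. The function $Z_0'\theta$ need not be the conditional quantile function. Put $e_i=Y_i-Z_i'\theta$ and $\varphi_i=\varphi(e_i)$, and let $f(\cdot|X_i)$ be the conditional density of $e_i$. Define
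\[
D_0=\E[f(0|X_0)Z_0Z_0'],\qquad D_1=\E[\varphi_0^2Z_0Z_0'],\qquad g=\frac1n\sum_{i=1}^n\varphi_iZ_i .
\]
These objects depend on $n$, $\tau$ and $S$, which we suppress.

\subsection{Predictive risk and expected optimism}

\begin{definition}
The predictive risk of model $S$ is $\E L(\hat\theta)$. Its expected optimism is
\[
b_n(S)=\E L(\hat\theta)-\E L_n(\hat\theta).
\]
\end{definition}

\subsection{Technical assumptions}

Let $\epsilon_n=n^{-1}m\log|M|\log\log n$ and $r_n=\epsilon_n^{1/2}/\lambda_n$, with $\lambda_n>0$ as in (A4) below. The following are the assumptions of GH. They are imposed for all large $n$ and all $S\in M$, with constants free of $n$ and $S$.
\begin{itemize}\itshape
\item[(A1)] The pairs $(Y_i,X_i)$, $0\le i\le n$, are i.i.d., with a law that may depend on $n$.
\item[(A2)] $f(x|X_0)\le\nu_+$ for all $x$.
\item[(A3)] $|f(x|X_0)-f(x'|X_0)|\le\nu_H|x-x'|^\alpha$ for all $x,x'$, where $\alpha\in[1/2,1]$.
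\item[(A4)] $\lambda_{\max}(\E Z_0Z_0')\le\lambda_+$ and $\lambda_{\min}(D_0)>\lambda_n$.
\item[(A5)] $\lambda_n\gtrsim\epsilon_n^{1/2-1/(4\alpha)}$.
\item[(A6)] The coordinates of $Z(X_0)$ have uniformly bounded moments of some order above $8$.
\end{itemize}
We take $\epsilon_n$ to be bounded. For $\alpha>1/2$ this follows from (A2), (A4) and (A5). For $\alpha=1/2$ it excludes only the case in which the remainder claimed by GH is itself unbounded.

To state the tail term, let $t=Z_0'(\hat\theta-\theta)$ be the error of the fitted value at the future observation. For a constant $K\ge1$ put
\[
W_n(S)=\E\Big[t^2\min(|t|^\alpha,1)\,1\big\{|t|>K\lambda_n^{1/\alpha}\big\}\Big].
\]
Our inequalities hold under (A1)--(A6) alone. To reduce them to the rate of GH we use one more condition.
\begin{itemize}\itshape
\item[(A7)] For some fixed $K\ge1$, $\sup_{S\in M}W_n(S)=O(r_n^3)$.
\end{itemize}
If $\lambda_n$ is bounded away from zero, (A7) concerns only prediction errors that exceed a constant of our choice.

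Throughout, $C$ and the constants in $\lesssim$ depend only on $\tau$, $\alpha$ and the constants in (A1)--(A6). A subscript, as in $C_K$, indicates a further dependence.

\section{Two characterizations of the expected optimism}\label{sec:main}

\subsection{The covariance form}

The first result controls the remainder of the linear approximation $D_0^{-1}g$ of $\hat\theta-\theta$, and with it the covariance form.

\begin{theorem}[Bahadur Representation and Covariance Form]\label{thm:cov}
Let (A1)--(A6) hold and fix $K\ge1$. Put $u=\hat\theta-\theta-D_0^{-1}g$. For all large $n$ and all $S\in M$ with $W_n(S)<\infty$,
\begin{align}
\E[u'D_0u]&\le C_Kr_n^3+C\,W_n(S),\label{eq:bahadur}\\
\big|b_n(S)-\tr\Cov(g,\hat\theta)\big|&\le C_K\big(r_n^3+W_n(S)\big).\label{eq:cov}
\end{align}
\end{theorem}

Under (A7) the remainder in \eqref{eq:cov} is $O(\lambda_n^{-3}\epsilon_n^{3/2})$. Theorem 1 of GH states $O(\lambda_n^{-3/2}\epsilon_n^{5/4})$. Our bound is at least as good when $\lambda_n\gtrsim\epsilon_n^{1/6}$, which (A5) guarantees for $\alpha\le3/4$. It is weaker for smaller $\lambda_n$, but this costs nothing in the trace form.

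\subsection{The trace form}

\begin{theorem}[Trace Form]\label{thm:trace}
Let (A1)--(A6) hold and fix $K\ge1$. For all large $n$ and all $S\in M$ with $W_n(S)<\infty$,
\[
\Big|b_n(S)-\frac1n\tr(D_0^{-1}D_1)\Big|\le C_K\bigg\{\frac{\epsilon_n^{5/4}}{\lambda_n^2}+\Big(\frac{\epsilon_nW_n(S)}{\lambda_n}\Big)^{1/2}+W_n(S)\bigg\}.
\]
If (A7) holds as well, then
\begin{equation}\label{eq:trace}
\sup_{S\in M}\Big|b_n(S)-\frac1n\tr(D_0^{-1}D_1)\Big|=O\bigg(\frac1{\lambda_n^2}\Big(\frac{m\log|M|\,\log\log n}{n}\Big)^{5/4}\bigg).
\end{equation}
\end{theorem}

Display \eqref{eq:trace} is the conclusion of Theorem 2 of GH. We add two comments.

First, the proofs use only that $\epsilon_n$ is bounded, satisfies (A5), and is at least of order $m/n$. Both theorems therefore hold with $\epsilon_n=m/n$ throughout, and the logarithms disappear. With that choice and with $m$ and $\lambda_n$ fixed, \eqref{eq:bahadur} has order $n^{-3/2}$ under (A7). This is the exact order for a sample quantile (Duttweiler, 1973).

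Second, (A6) enters only through $\E|Z_0|^6\lesssim m^3$. Beyond (A4), the theorems need no moment bound for linear combinations of the predictors, and they need no growth restriction such as $m^2=o(n)$.

\section{The role of the tail condition}\label{sec:tail}

\subsection{Two counterexamples}

Both examples satisfy (A1)--(A6) with $\tau=1/2$, $\alpha=1$ and $\theta=0$, and both violate \eqref{eq:trace}. In each, $L_n(\hat\theta)\le L_n(0)=0$, so that $b_n(S)\ge\E L(\hat\theta)$.

\begin{example}[Infinite optimism]
Let $Y$ be standard normal and independent of two i.i.d.\ predictors with distribution function $1/(1-\log z)$, $0<z\le1$. Take $M=\{\{1\},\{2\}\}$, $S=\{1\}$ and $\lambda_n$ a small constant. Let $y\ge1$. If $Y_i\ge1$ and $Z_i\le1/y$ for all $i$, then $L_n$ is strictly decreasing on $(-\infty,y)$, so $\hat\theta\ge y$. Hence
\[
\Prob(\hat\theta\ge y)\ge\Big(\frac{\Prob(Y\ge1)}{1+\log y}\Big)^n,
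\]
and $\E|\hat\theta|=\infty$. Since $L(\beta)\ge|\beta|\,\E Z_0/2-\E|Y|$, we get $b_n(S)=\infty$ for every $n$.
\end{example}

\begin{example}[Bounded data]
Let $\gamma=(n^{-1}\log\log n)^{1/4}$, and let $Y$ have density
\[
(\gamma-|y|)_++\tfrac12(1-\gamma^2)\big(1-\big||y|-2\big|\big)_+ .
\]
The predictors are the constant $1$ and a random sign independent of $Y$. Take $M=\{\{1\},\{1,2\}\}$ and $\lambda_n=\gamma/2$. For $S=\{1\}$ the estimator is a sample median.

We have $\Prob(Y\ge1)=(1-\gamma^2)/2$. The number of observations with $Y_i\ge1$ therefore exceeds $n/2$ when it lies more than $(1+o(1))(\log\log n)^{1/2}$ standard deviations above its mean. By the Berry--Esseen theorem, $\Prob(\hat\theta\ge1)\ge1/\log n$ for large $n$. Moreover $L\ge0$, and $L(\beta)\ge(1-\gamma)\gamma^2/2$ for $\beta\ge1$. Thus, for large $n$,
\[
b_n(S)\ge\frac1{4n^{1/2}\log n}.
\]
The trace form $1/(4n\gamma)$ and the right side of \eqref{eq:trace} are both $O\big((n^{-1}\log\log n)^{3/4}\big)$.
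\end{example}

The first example shows that moment conditions on the response do not repair the statement. In the second, $|t|\le3$. It shows that a bounded estimator does not repair it either, and that the threshold in $W_n(S)$ has to shrink with $\lambda_n$.

\subsection{Conditions under which the tail is negligible}

Over the whole range of (A5), condition (A7) holds if $\E t^4=O(r_n^4)$ uniformly in $S$. Indeed, $W_n(S)\le\E|t|^{2+2\alpha}/\lambda_n$, and (A5) says that $r_n^{2\alpha-1}\lesssim\lambda_n$.

Now let $\lambda_n$ be bounded away from zero. Then (A7) is immediate if $t$ is uniformly bounded. It is also \emph{equivalent} to the bound $\sup_{S\in M}\E|u|^2=O(r_n^3)$. One direction is \eqref{eq:bahadur}. The other follows from
\[
t^21\{|t|>R\}\le4(Z_0'u)^2+16R^{-2}(Z_0'D_0^{-1}g)^4
\]
and \eqref{eq:moments} below. So in this case (A7) asks for less than the bound $|u|\lesssim r_n^{3/2}$ that GH insert into an expectation when proving their Theorem 2.

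Finally, (A7) can be derived from conditions on the law of the data alone.

\begin{proposition}[Regular Designs]\label{prop}
Let (A1)--(A6) hold with $\lambda_n$ bounded away from zero and $m\log n=o(n)$. Suppose that for some $B\ge1$, all $n$, all $S\in M$, all unit vectors $v$ and all $x>0$,
\[
\E e_0^4\le B,\qquad\E(Z_0'v)^4\le B,\qquad\Prob(|Z_0'v|\le x)\le Bx .
\]
Then (A7) holds with $\epsilon_n=m/n$, and the left side of \eqref{eq:trace} is $O\big((m/n)^{5/4}\big)$.
\end{proposition}

The conditions on $Z_0$ hold for Gaussian predictors whose covariance eigenvalues are bounded above and away from zero. Mourtada (2022) uses a small-ball condition for the same purpose in least squares.

\section{Conclusion}\label{sec:concl}

The trace form of the expected optimism follows from adding one observation to the sample and replacing another. It holds at the rate stated by GH provided that large prediction errors are rare enough, and some condition of this kind cannot be avoided. We have not determined the weakest such condition, and we have not revisited the plug-in estimators in Section 4 of GH.

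\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Belloni, A., Chernozhukov, V., Chetverikov, D., Fern\'andez-Val, I. (2019). Conditional quantile processes based on series or many regressors. \emph{J. Econometrics} 213, 4--29.
\item Bousquet, O., Elisseeff, A. (2002). Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 499--526.
\item Chao, S.-K., Volgushev, S., Cheng, G. (2017). Quantile processes for semi and nonparametric regression. \emph{Electron. J. Stat.} 11, 3272--3331.
\item Duttweiler, D. L. (1973). The mean-square error of Bahadur's order-statistic approximation. \emph{Ann. Statist.} 1, 446--453.
\item Efron, B. (1983). Estimating the error rate of a prediction rule: improvement on cross-validation. \emph{J. Amer. Statist. Assoc.} 78, 316--331.
\item Gibbs, I., Cherian, J. J., Cand\`es, E. J. (2025). Correcting the coverage bias of quantile regression. arXiv:2511.00820.
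\item Giessing, A., He, X. (2019). On the predictive risk in misspecified quantile regression. \emph{J. Econometrics} 213, 235--260. Our statements about this paper refer to arXiv:1802.00555.
\item Gutenbrunner, C., Jure\v{c}kov\'a, J. (1992). Regression rank scores and regression quantiles. \emph{Ann. Statist.} 20, 305--330.
\item He, X., Shao, Q.-M. (2000). On parameters of increasing dimensions. \emph{J. Multivariate Anal.} 73, 120--135.
\item Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under general conditions. \emph{Ann. Statist.} 26, 755--770.
\item Mak, W.-K., Morton, D. P., Wood, R. K. (1999). Monte Carlo bounding techniques for determining solution quality in stochastic programs. \emph{Oper. Res. Lett.} 24, 47--56.
\item Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.} 50, 2157--2178.
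\item Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7, 186--199.
\item Shalev-Shwartz, S., Shamir, O., Srebro, N., Sridharan, K. (2010). Learnability, stability and uniform convergence. \emph{J. Mach. Learn. Res.} 11, 2635--2670.
\item Takeuchi, K. (1976). Distribution of informational statistics and a criterion of model fitting (in Japanese). \emph{Suri-Kagaku} 153, 12--18.
\end{list}}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

Fix $n$ and $S$, and write $\epsilon,\lambda,r,W,b$ for $\epsilon_n,\lambda_n,r_n,W_n(S),b_n(S)$. Let $\E_0$ denote expectation over $(Y_0,X_0)$ only. Put
\[
\tau_*=\min(\tau,1-\tau),\quad\nu=\max(\nu_+,\nu_H),\quad\psi(x)=\min(|x|^\alpha,1),\quad f_0=f(0|X_0).
\]
Then $|f(x|X_0)-f_0|\le\nu\psi(x)$. We have $\lambda\le\nu\lambda_+$ and $\epsilon=\lambda^2r^2\lesssim1$, so (A5) gives
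\begin{equation}\label{eq:rates}
r^{2\alpha-1}\lesssim\lambda,\qquad r\lesssim\lambda\lesssim1 .
\end{equation}

\subsection{Preliminaries}

\textbf{The criterion.} As in Knight (1998), let $h(e,x)=\rho(e-x)-\rho(e)+\varphi(e)x$. This equals $|e-x|$ if $e$ lies between $0$ and $x$, and zero otherwise. Define
\[
H(\delta)=\E_0h(e_0,Z_0'\delta)=\E_0\int_0^{Z_0'\delta}(Z_0'\delta-x)f(x|X_0)\,dx,\qquad
F_n(\delta)=\frac1n\sum_{i=1}^nh(e_i,Z_i'\delta)-g'\delta .
\]
The first-order condition for $\theta$ is $\E\varphi_0Z_0=0$. Hence $H(\delta)=L(\theta+\delta)-L(\theta)$, and $H$ is convex. Also $F_n(\delta)=L_n(\theta+\delta)-L_n(\theta)$. Thus $\hat\delta=\hat\theta-\theta$ minimizes $F_n$, and
\[
b=\E H(\hat\delta)-\E F_n(\hat\delta).
\]

The function $h(e,\cdot)$ is 1-Lipschitz and vanishes on $[-|e|,|e|]$. Suppose that $|T^*-T|\le\Lambda$, where $T$ and $\Lambda$ depend only on $X_0$ and the sample. Then, by (A2),
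\begin{equation}\label{eq:perturb}
\E|h(e_0,T^*)-h(e_0,T)|\le\E\big[\Lambda\,1\{|e_0|\le|T|+\Lambda\}\big]\le2\nu\|\Lambda\|_2\big(\|T\|_2+\|\Lambda\|_2\big).
\end{equation}

\textbf{The linear approximation.} Put
\[
\bar\delta=D_0^{-1}g,\qquad\bar t=Z_0'\bar\delta,\qquad w=\nabla H(\bar\delta)-g,\qquad V=\E g'\bar\delta=\tfrac1n\tr(D_0^{-1}D_1).
\]
We claim that
\begin{equation}\label{eq:moments}
V\lesssim\epsilon/\lambda,\qquad\E\bar t^{\,4}\lesssim r^4,\qquad\E|w|^2\lesssim\E|\bar t|^{2+2\alpha}\lesssim\lambda r^3 .
\end{equation}
By (A6) and Jensen's inequality, $\E|Z_0|^6\lesssim m^3$. The first bound follows from $V\le\E|Z_0|^2/(n\lambda)$.

For the second, let $q=Z_0'D_0^{-1}Z_1$. Then $\E[q^2|Z_j]\le\lambda_+|Z_j|^2/\lambda^2$ for $j=0,1$, and $q^4\le q^2(|Z_0|^4+|Z_1|^4)/\lambda^2$. Given $Z_0$, the variable $\bar t$ is an average of centered i.i.d.\ terms, so
\[
\E\bar t^{\,4}\le3n^{-2}\E\big(\E[q^2|Z_0]\big)^2+n^{-3}\E q^4\lesssim(\epsilon^2+\epsilon^3)/\lambda^4\lesssim r^4 .
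\]

For the third, $g=D_0\bar\delta$ gives $w=\E_0\big[Z_0\int_0^{\bar t}(f(x|X_0)-f_0)\,dx\big]$. Hence $|w|^2\le\lambda_+\nu^2\E_0|\bar t|^{2+2\alpha}$. Finally, $\E|\bar t|^{2+2\alpha}\lesssim r^{2+2\alpha}\lesssim\lambda r^3$ by \eqref{eq:rates}.

\subsection{Proof of Theorem~\ref{thm:cov}}

Note that $u=\hat\delta-\bar\delta$, and let $y=Z_0'u=t-\bar t$. The proof compares three numbers:
\begin{align*}
U&=\E[u'D_0u]=\E[f_0y^2],\\
\Gamma&=\E H(\bar\delta)-V-\E F_n(\hat\delta),\\
J&=\E\big[|e_0-\bar t|\,1\{e_0\text{ lies strictly between }\bar t\text{ and }t\}\big].
\end{align*}
Since $W<\infty$ implies $\E t^2<\infty$, all three are finite. By (A4), $\lambda\E|u|^2\le U$ and $\lambda\E y^2\le\lambda_+U$.

\begin{lemma}[Adding One Observation]\label{lem:add}
$\Gamma\ge\frac12\tau_*J-Cr^3$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The sign of a dual variable.} Since $\rho(x)=\max_{\tau-1\le a\le\tau}ax$, linear programming duality provides $a\in[\tau-1,\tau]^{n+1}$ such that
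\[
\sum_{i=0}^na_iZ_i=0,\qquad\sum_{i=0}^na_ie_i=\min_\delta\sum_{i=0}^n\rho(e_i-Z_i'\delta).
\]
Choose the solution of least Euclidean norm. It is unique, so the triples $(e_i,Z_i,a_i)$ are exchangeable. Dropping the nonnegative term $i=0$ cannot increase the minimum. Therefore
\[
\sum_{i=0}^na_i(e_i-Z_i'\hat\delta)\ge\sum_{i=1}^n\rho(e_i-Z_i'\hat\delta)\ge\sum_{i=1}^na_i(e_i-Z_i'\hat\delta).
\]
This says that $a_0(e_0-t)\ge0$.

\textbf{Step 2: A lower bound on a duality gap.} Let $F_{n+1}$ be the criterion based on all $n+1$ observations. Put $\delta_+=n^{-1}D_0^{-1}\sum_{i=0}^n\varphi_iZ_i$ and $x_i=e_i-Z_i'\delta_+$. Then
\[
x_0=e_0-\bar t-\varphi_0\ell,\qquad\ell=Z_0'D_0^{-1}Z_0/n,\qquad\|\ell\|_2\lesssim\epsilon/\lambda=\lambda r^2 .
\]
By the properties of $a$ and exchangeability,
\[
G:=\E\big[F_{n+1}(\delta_+)-\min F_{n+1}\big]=\frac1{n+1}\sum_{i=0}^n\E[\rho(x_i)-a_ix_i]=\E[\rho(x_0)-a_0x_0].
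\]
The last integrand is nonnegative. Suppose that $e_0$ lies strictly between $\bar t$ and $t$, and that $|e_0-\bar t|>2\ell$. Then $x_0$ has the sign of $e_0-\bar t$, which is opposite to the sign of $e_0-t$. By Step 1, $a_0x_0\le0$, so the integrand is at least $\rho(x_0)\ge\tau_*|e_0-\bar t|/2$. The event $|e_0-\bar t|\le2\ell$ contributes at most $8\nu\E\ell^2\lesssim r^3$ to $J$. Hence $G\ge\tau_*J/2-Cr^3$.

\textbf{Step 3: Back to $n$ observations.} The function $F_{n+1}$ is the average of the $n+1$ criteria that omit one observation. Hence $\E\min F_{n+1}\ge\E F_n(\hat\delta)$. Next, $\E\varphi_0\bar t=0$ and $\E\varphi_0^2\ell=V$. By symmetry and \eqref{eq:perturb},
\[
\E F_{n+1}(\delta_+)=\E\big[h(e_0,\bar t+\varphi_0\ell)-\varphi_0(\bar t+\varphi_0\ell)\big]\le\E H(\bar\delta)-V+Cr^3 .
\]
Thus $G\le\Gamma+Cr^3$.
\end{proof}

\begin{lemma}[Replacing One Observation]\label{lem:replace}
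For every $\kappa\in(0,1]$, $\Gamma\le\kappa U+C_\kappa r^3$.
\end{lemma}

\begin{proof}
Let $\tilde\delta$ minimize $F_n(\delta)+\kappa\lambda|\delta-\bar\delta|^2$, and put $v=\tilde\delta-\bar\delta$. Since $F_n$ is Lipschitz with constant $n^{-1}\sum_i|Z_i|$, we have $\E|v|^2<\infty$.

\textbf{Step 1: Stability.} Let $\tilde\delta^*$ be the minimizer when observation $1$ is replaced by observation $0$, both in $F_n$ and in $\bar\delta$. The two objectives are $2\kappa\lambda$-strongly convex. Their difference is Lipschitz with constant $3(|Z_0|+|Z_1|)/n$. Adding the two strong convexity inequalities at the minimizers gives
\[
|Z_0'(\tilde\delta^*-\tilde\delta)|\le\Lambda:=\frac{3|Z_0|(|Z_0|+|Z_1|)}{2\kappa\lambda n},\qquad\|\Lambda\|_2\le C_\kappa\lambda r^2 .
\]
By symmetry, $\E h(e_i,Z_i'\tilde\delta)=\E h(e_0,Z_0'\tilde\delta^*)$ for $1\le i\le n$. Apply \eqref{eq:perturb} with $T=Z_0'\tilde\delta$, for which $\|T\|_2\lesssim r+(\E|v|^2)^{1/2}$. We obtain
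\begin{align*}
\E F_n(\tilde\delta)&\ge\E[H(\tilde\delta)-g'\tilde\delta]-C_\kappa\lambda r^2\big(r+(\E|v|^2)^{1/2}\big)\\
&\ge\E[H(\tilde\delta)-g'\tilde\delta]-\tfrac12\kappa\lambda\E|v|^2-C_\kappa r^3 .
\end{align*}

\textbf{Step 2: Convexity.} Since $H$ is convex,
\[
H(\tilde\delta)-g'\tilde\delta\ge H(\bar\delta)-g'\bar\delta+w'v\ge H(\bar\delta)-g'\bar\delta-\tfrac12\kappa\lambda|v|^2-\frac{|w|^2}{2\kappa\lambda}.
\]
Combine the definition of $\tilde\delta$, the last two displays and \eqref{eq:moments}:
\[
\E F_n(\hat\delta)+\kappa\lambda\E|u|^2\ge\E F_n(\tilde\delta)+\kappa\lambda\E|v|^2\ge\E H(\bar\delta)-V-C_\kappa r^3 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cov}}]
\textbf{Step 1: The exceptional event.} Choose $c\in(0,1]$ with $\nu(3c)^\alpha\le1/(2\lambda_+)$. Put $R=K\lambda^{1/\alpha}$, $\eta=c/K$ and $z=\max(|t|,|\bar t|)$, and let
\[
A=\{|t|\le R,\ |\bar t|\le\eta R\}.
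\]
Outside $A$, either $z=|t|>R$, or else $|\bar t|>\eta R=c\lambda^{1/\alpha}$ and $z\le|\bar t|/\eta$. In the second case $z^2\psi(z)\le C_K|\bar t|^{2+2\alpha}/\lambda$. By \eqref{eq:moments},
\[
Q:=\E\big[z^2\psi(z)1_{A^c}\big]\le W+C_Kr^3 .
\]

\textbf{Step 2: Curvature.} Integrate out $e_0$ in $J$, and keep only the fraction $\eta$ of the interval that is nearest to $\bar t$:
\[
J=\E\int_0^{|y|}x\,f(\bar t+x\operatorname{sgn}y\,|X_0)\,dx\ge\frac{\eta^2}2\,\E\Big[y^2\big\{f_0-\nu\psi(|\bar t|+\eta|y|)\big\}\Big].
\]
On $A$ we have $|\bar t|+\eta|y|\le3\eta R$, so $\nu\psi(|\bar t|+\eta|y|)\le\lambda/(2\lambda_+)$. Outside $A$ we use $y^2\le4z^2$ and $\psi(|\bar t|+\eta|y|)\le3\psi(z)$. It follows that
\[
U\le2\eta^{-2}J+\tfrac12U+12\nu Q .
\]
Lemmas~\ref{lem:add} and~\ref{lem:replace} with $\kappa=\tau_*\eta^2/16$ give $2\eta^{-2}J\le U/4+C_Kr^3$. Therefore
\[
U\le48\nu W+C_Kr^3,
\]
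which is \eqref{eq:bahadur}. Since $J\ge0$, the two lemmas now also give $|\Gamma|\le C_K(r^3+W)$.

\textbf{Step 3: Conclusion.} By Taylor's formula, $H(\hat\delta)-H(\bar\delta)=(g+w)'u+\Delta$, where
\[
0\le\Delta=\E_0\int_{\bar t}^t(t-x)f(x|X_0)\,dx\le\tfrac12\E_0\big[y^2(f_0+\nu\psi(z))\big].
\]
On $A$ we have $\psi(z)\le K^\alpha\lambda$, so $\E\Delta\le C_K(U+Q)$. Also $|\E w'u|\le\E|w|^2/\lambda+U\lesssim r^3+U$. By the definition of $\Gamma$,
\[
b=V+\Gamma+\E[H(\hat\delta)-H(\bar\delta)]=\E g'\hat\delta+\Gamma+\E w'u+\E\Delta .
\]
Since $\E g=0$, the first term on the right equals $\tr\Cov(g,\hat\theta)$. The other three are at most $C_K(r^3+W)$ in absolute value. This proves \eqref{eq:cov}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}

We have $\tr\Cov(g,\hat\theta)=V+\E g'u$. By the Cauchy--Schwarz inequality,
\[
|\E g'u|\le(\E g'D_0^{-1}g)^{1/2}U^{1/2}=(VU)^{1/2}.
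\]
Theorem~\ref{thm:cov} and $V\lesssim\epsilon/\lambda$ give
\[
|b-V|\le C_K\big\{(\epsilon/\lambda)^{1/2}(r^3+W)^{1/2}+r^3+W\big\}.
\]
Now $(\epsilon/\lambda)^{1/2}r^{3/2}=\lambda^{1/2}r^{5/2}=\epsilon^{5/4}/\lambda^2$, and $r^3\lesssim\lambda^{1/2}r^{5/2}$ by \eqref{eq:rates}. Both assertions follow, because no constant depends on $S$.\qed

\subsection{Proof of Proposition~\ref{prop}}

This proof is not needed for the two theorems. Here $\epsilon=m/n$, and constants may also depend on $B$ and on the lower bound for $\lambda_n$.

\textbf{Step 1: The design is rarely degenerate.} Let $\mu=\min_{|v|=1}n^{-1}\sum_{i=1}^n|Z_i'v|$, and let $0<x\le x_0:=(32B)^{-2}$. For a fixed unit vector $v$, the small-ball condition gives $\E\exp(-|Z_0'v|/x)\le Bx$. By Markov's inequality,
\[
\Prob\Big(n^{-1}\sum_{i=1}^n|Z_i'v|\le2x\Big)\le(8Bx)^n .
\]
Since $\E|Z_0|^6\lesssim n^3$, we also have $\Prob(n^{-1}\sum_i|Z_i|>n/x)\lesssim x^6n^{-3}$. Take a net of the unit sphere with mesh $x^2/n$ and at most $(3n/x^2)^m$ points. A union bound gives, for large $n$,
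\[
\Prob(\mu\le x)\lesssim x^6n^{-3}+(3n/x^2)^m(8Bx)^n\lesssim x^6n^{-3}.
\]
The last step uses $(3n)^m\le2^n$ and $n-2m-6\ge n/2$. Consequently $\E[\mu^{-4}1\{\mu<x_0\}]\lesssim n^{-3}$.

\textbf{Step 2: The estimator is rarely large.} Let $\bar e=n^{-1}\sum_{i=1}^n|e_i|$. We have $\tau_*|Z_i'\hat\delta|\le|e_i|+\rho(e_i-Z_i'\hat\delta)$. Together with $F_n(\hat\delta)\le0$, this gives $|\hat\delta|\le2\bar e/(\tau_*\mu)$. Put $R_0=4B/(\tau_*x_0)$. If $|\hat\delta|>R_0$, then $\mu<x_0$ or $\bar e>2B$. Since $\E\bar e\le B$,
\[
\E\big[|\hat\delta|^21\{|\hat\delta|>R_0\}\big]\lesssim\big(\E\bar e^{\,4}\cdot\E[\mu^{-4}1\{\mu<x_0\}]\big)^{1/2}+\E(\bar e-\E\bar e)^4\lesssim n^{-3/2}\lesssim r^3 .
\]
In particular $W<\infty$.

\textbf{Step 3: Conclusion.} If $|\hat\delta|\le R_0$, then $|\hat\delta|^4\le16|\bar\delta|^4+4R_0^2|u|^2$. Also $\lambda|\bar\delta|^2\le\nu\E_0\bar t^{\,2}$, so $\E|\bar\delta|^4\lesssim r^4$ by \eqref{eq:moments}. Use $\E_0t^2\le\lambda_+|\hat\delta|^2$ when $|\hat\delta|>R_0$, and $\E_0t^4\le B|\hat\delta|^4$ otherwise. Then \eqref{eq:bahadur} gives
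\[
W\le\E\big[t^21\{|t|>K\lambda^{1/\alpha}\}\big]\le Cr^3+CK^{-2}(r^4+U)\le C_Kr^3+CK^{-2}W .
\]
The last constant $C$ does not depend on $K$. Choosing $K$ with $CK^{-2}\le1/2$ yields (A7), and Theorem~\ref{thm:trace} with $\epsilon_n=m/n$ gives the stated rate.\qed

\end{document}
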